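# Seven eighths of class group $L$-functions do not vanish at the central point

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal F(X)$ be the set of pairs $(D,\psi)$, where $-D$ is a fundamental discriminant with $X<D\le 2X$ and $\psi$ is a character of the class group of $\mathbb Q(\sqrt{-D})$. Classically, $|\mathcal F(X)|\asymp X^{3/2}$. The Katz–Sarnak conjecture predicts that $L(\frac12,\psi)\neq0$ for almost all pairs.

**Previous results.**

* Unconditionally, Blomer [B] proved non-vanishing for a proportion at least $c\prod_{p\mid D}(1-1/p)$ of the characters, for every large $D$, with an unspecified $c>0$.
* Under GRH, Fouvry and Iwaniec [FI] proved the one-level density conjecture for Fourier support in $(-1,1)$ for individual $D$, and in $(-\frac43,\frac43)$ on average over $D$, even over thin sets. The latter gives about $86\%$ non-vanishing.

I quote the literature from memory and know of no later improvement. In particular, it was open whether most of these central values are non-zero without GRH.

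**Theorem 1.** Unconditionally,
$$\liminf_{X\to\infty}\frac{\#\{(D,\psi)\in\mathcal F(X):L(\frac12,\psi)\ne0\}}{|\mathcal F(X)|}\ge\frac78 .$$

This exceeds even the proportion previously available under GRH. With GRH, the method extends the Fouvry–Iwaniec range from $4/3$ to $2$.

**Theorem 2.** Assume GRH for Dirichlet characters and for finite-order Hecke characters of imaginary quadratic fields. Let $\phi$ be a real even Schwartz function with $\operatorname{supp}\hat\phi\subset(-2,2)$. Writing the nontrivial zeros as $\frac12+i\gamma_\psi$, we have
$$\frac1{|\mathcal F(X)|}\sum_{\mathcal F(X)}\sum_{\gamma_\psi}\phi\Big(\frac{\gamma_\psi\log X}{2\pi}\Big)\longrightarrow\hat\phi(0)-\frac12\int_{-1}^1\hat\phi .$$
Consequently, $7/8$ may be replaced by $(19-\cot\frac14)/16=0.9427\ldots$

The same proofs apply to the subfamily $D\equiv3\pmod 4$. The conjectured $100\%$ remains open.

**Method and credit.** Wang [W] computes murmurations for this family from the equation $4p=x^2+Dy^2$, for $p$ up to about $X^{1.007}$. His key idea is to fix $y$ and let $x$ parametrize the family. The resulting densities are almost periodic, and Poisson summation in $y$ produces the symplectic constant $-\frac12$.

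I apply this parametrization to two vectors at once (Lemma 2), which gives an essentially exact twisted second moment. Positivity and almost periodicity then remove the squarefree sieve (Lemma 1).

The norm equation also underlies [FI], and moments over a single class group go back to [DFI]. The optimization giving $7/8$ is Soundararajan's [S], for quadratic Dirichlet characters. The treatment of shifts follows Conrey–Soundararajan and Young, and the Fourier representation of the mollifier follows Green–Tao.

## 2. Preliminaries

A *discriminant* is an integer $D>4$ with $-D\equiv0,1\pmod4$. It is *fundamental* if $-D$ is. Sums $\sum_D$ run over **all** discriminants. Put $\chi_D=(\frac{-D}{\cdot})$. The order $\mathcal O_D$ has class number $h(D)=\pi^{-1}\sqrt D\,L(1,\chi_D)$.

For an integral binary quadratic form $Q=[a,b,c]$, write $D=4ac-b^2$. Each discriminant belongs to exactly one *principal* form $[1,b,c]$ with $b\in\{0,1\}$. Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ and $e_1=(1,0)$. The stabilizer $\Gamma_\infty$ of the line $\mathbb Qe_1$ is generated by $[a,b,c]\mapsto[a,b+2a,a+b+c]$.

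The symbol $\mathbb E$ denotes the mean of a periodic function. Throughout, $\xi$ is the indicator of a fixed residue class modulo $q$, and $\Phi\in C_c^\infty(1,2)$ is fixed and non-negative. Put
$$W(s)=\int\Phi(t/X)t^s\,dt,\qquad \kappa=\mathbb E_{b,c}\,\xi(4c-b^2),\qquad \mathcal N=\tfrac12\kappa W(0),\qquad \mathcal L=\tfrac12\log X.$$
Then $\sum_D\xi(D)\Phi(D/X)=\mathcal N+O(1)$.

We use two standard facts about a function $\Omega$ on $\mathbb Z$ of period $P$. First, for $g\in C_c^\infty(\mathbb R)$ and integers $A\ge2$, Poisson summation gives
$$\sum_n\Omega(n)g(n)=\mathbb E\Omega\int g+O\big(\|\Omega\|_\infty P^A\|g^{(A)}\|_1\big).\tag{1}$$
Second, in terms of Hurwitz zeta functions,
$$\sum_{n\ge1}\Omega(n)n^{-s}=P^{-s}\sum_{j=1}^P\Omega(j)\zeta(s,j/P).\tag{2}$$
This function grows polynomially in vertical strips. Its only possible pole is simple, at $s=1$, with residue $\mathbb E\Omega$. On a fixed line $\Re s<0$ it is $\ll\|\Omega\|_\infty P^{1-\Re s}(2+|s|)^{O(1)}$. On compact subsets of $\{\Re s\ge1,\ s\ne1\}$ it is $\ll\|\Omega\|_\infty P$. Double series are treated one variable at a time.

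**Lemma 1.** Let $e_X(D)$ be uniformly bounded real numbers, defined for discriminants $X<D\le2X$. Suppose that $\sum_D\xi(D)\Phi(D/X)e_X(D)\le o(X)$ for every $\xi$ and $\Phi$. Then
$$\limsup_{X\to\infty}\frac1{|\mathcal F(X)|}\sum_{(D,\psi)\in\mathcal F(X)}e_X(D)\le0.$$

*Proof.* By Pólya–Vinogradov, $L(1,\chi_D)=\sum_{n\le X^{2/3}}\chi_D(n)/n+o(1)$, and $\sum_{X<D\le2X}\chi_D(n)\ll\sqrt n\log n$ for non-square $n$. Hence
$$\sum_{X<D\le 2X}\Big|\sum_{T<n\le X^{2/3}}\frac{\chi_D(n)}n\Big|^2\ll X\sum_{k>T}\frac{\tau(k^2)}{k^2}+X^{2/3}\log X.$$
Let $w_0(D)=\max(0,\sum_{n\le T}\chi_D(n)/n)$ if no prime $p\le z$ divides the conductor of $\mathcal O_D$, and let $w_0(D)=0$ otherwise. Only $O(X/z)$ non-fundamental $D$ pass this test. Given $\varepsilon>0$, choosing $T$ and then $z$ large therefore gives, for large $X$,
$$\sum_{X<D\le2X}\big|1_{D\text{ fundamental}}L(1,\chi_D)-w_0(D)\big|\le\varepsilon X.$$
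The function $w_0$ is periodic and non-negative, so it is a non-negative combination of functions $\xi$. Now use the class number formula and approximate $\sqrt t\,1_{[1,2]}(t)$ by functions $\Phi$. ∎

Let $H\subset\mathbb Z^2$ be a lattice of squarefree index $m$. Write $H\mid Q$ if $m\mid Q(v)$ for all $v\in H$. Define $g_H>0$ by $H\cap\mathbb Ze_1=g_H\mathbb Ze_1$. The second coordinates of the vectors of $H$ then form $(m/g_H)\mathbb Z$.

Given two such lattices $H_1,H_2$, of indices $m_1,m_2$, and a function $\omega$ of $Q\bmod r$, put
$$\Omega(Q)=\omega(Q)1_{H_1\mid Q}1_{H_2\mid Q}.$$
The determinant of any two vectors of $H_i$ is divisible by $m_i$. Hence
$$\text{the form } r\det(w_1,\cdot)\det(w_2,\cdot)\text{ is a period of }\Omega\text{ whenever }w_i\in H_i.\tag{3}$$

**Lemma 2.** Let $v_i$ be a primitive vector of $H_i$, with $y=|\det(v_1,v_2)|\ne0$. There is a function $\rho(k_1,k_2)$, bounded by $\|\omega\|_\infty$ and of period $ry$ in each variable, with the following property. For $k_1,k_2\ge1$, $N=4m_1m_2k_1k_2$, $A\ge2$ and $\Psi\in C_c^\infty(1,2)$,
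$$\sum_{Q:\,Q(v_i)=m_ik_i}\Omega(Q)\Psi\Big(\frac DX\Big)=\rho(k_1,k_2)\int\Psi\Big(\frac{N-x^2}{Xy^2}\Big)dx+O_A\Big(\|\omega\|_\infty\|\Psi\|_{C^A}\sqrt N\Big(\frac{r\sqrt N}X\Big)^A\Big).$$
The sum and the integral vanish unless $Xy^2\le N$.

*Proof.* Use the coordinates $k_i=Q(v_i)/m_i$ and $x=Q(v_1+v_2)-Q(v_1)-Q(v_2)$. They determine $Q$, are integers on the support of $\Omega$, and satisfy
$$4m_1m_2k_1k_2=x^2+Dy^2.$$
Extend $\Omega$ by zero to all $(k_1,k_2,x)\in\mathbb Z^3$. By (3) with $w_i=v_i$, it has period $ry^2$ in $x$. Let $\rho$ be its mean over $x$.

Next take $w_2=v_2$, and $w_1\in H_1$ with $\det(w_1,v_1)=m_1$. This period fixes $k_2$, moves $k_1$ by $\pm ry$, and translates $x$. So $\rho$ has period $ry$ in $k_1$, and likewise in $k_2$.

For $Xy^2\le N$, the integrand is supported in $|x|\le\sqrt N$ and its $A$-th derivative is $\ll\|\Psi\|_{C^A}(\sqrt N/Xy^2)^A$. Apply (1). ∎

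## 3. Twisted moments

Put $\gamma(\alpha)=(2\pi)^{-\alpha}\Gamma(\frac12+\alpha)/\sqrt\pi$ and $\zeta^*(\alpha)=\gamma(\alpha)\zeta(1+2\alpha)$. The only poles of $\zeta^*$ are simple, at $0$ and $-\frac12$.

For positive definite $Q$ and squarefree $m$, define, with $H$ running over lattices of index $m$,
$$T_m(Q,\alpha)=\frac{\gamma(\alpha)D^{\alpha/2}}2\sum_{H\mid Q}\ \sum_{0\ne v\in H}\Big(\frac{Q(v)}m\Big)^{-1/2-\alpha}.$$
Each form $Q|_H/m$ has the same discriminant as $Q$. By the functional equation of the Epstein zeta function, $T_m$ continues to an **even** function of $\alpha$, holomorphic except for simple poles at $\pm\frac12$. For any $Q$, also put
$$t_m(Q,\alpha)=\sum_{H\mid Q}(m/g_H^2)^{1/2+\alpha}.$$

Let $\omega$ be a $\Gamma$-invariant function of $Q\bmod r$ with $|\omega|\le r$. Let $\sum_{[Q]}$ run over all classes of positive definite forms, primitive or not, with weight $1/|\mathrm{Stab}_\Gamma Q|$. Define
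$$I(\alpha,\beta)=\sum_{[Q]}\Phi(D/X)\omega(Q)T_{m_1}(Q,\alpha)T_{m_2}(Q,\beta),$$
$$I_1(\alpha)=\sum_{Q\text{ principal}}\Phi(D/X)\omega(Q)T_m(Q,\alpha).$$
Their main terms are built from
$$R(\alpha,\beta)=\tfrac12W\big(\tfrac{\alpha+\beta}2\big)\zeta^*(\alpha)\zeta^*(\beta)\sum_{a\ge1}\frac{\mathbb E_{b,c}[\omega(Q)t_{m_1}(Q,\alpha)t_{m_2}(Q,\beta)]}{a^{1+\alpha+\beta}},$$
$$R_1(\alpha)=\tfrac12W\big(\tfrac\alpha2\big)\zeta^*(\alpha)\,\mathbb E_{b,c}[\omega(Q)t_m(Q,\alpha)]_{a=1}.$$
The series is continued by (2).

**Proposition 3.** Fix $0<\delta<1$, and let $|\alpha|=1/\mathcal L$, $|\beta|=2/\mathcal L$.

(a) If $r^2m_1m_2\le X^{1-\delta}$, then $I(\alpha,\beta)=\sum_{\pm,\pm}R(\pm\alpha,\pm\beta)+O_{\delta,\Phi}(X^{-10})$.

(b) If $r^2m^2\le X^{1-\delta}$, then $I_1(\alpha)=R_1(\alpha)+R_1(-\alpha)+O_{\delta,\Phi}(X^{-10})$.

*Proof.* **Step 1: reduction to absolute convergence.** Let $\Delta=I-\sum R(\pm\alpha,\pm\beta)$. The function
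$$\alpha\beta(\alpha^2-\beta^2)(4\alpha^2-1)(4\beta^2-1)e^{\alpha^2+\beta^2}\Delta(\alpha,\beta)$$
is entire and tends to zero at infinity in each tube $|\Re\alpha|,|\Re\beta|\le\sigma$. Its modulus is even in each variable.

Fix an integer $\sigma\ge10$, and now let $\Re\alpha=\Re\beta=\sigma$ with $\alpha\ne\beta$. Call a quantity *negligible* if it is $\ll X^{C-\delta\sigma/2}|\alpha\beta|^{C'}$. Here $C$ is absolute, while $C'$ and the implied constant may depend on $\sigma,\delta,\Phi$. By the maximum principle in each variable, it suffices to show that $\Delta$ is negligible and then take $\sigma$ large.

Put $s_1=\frac12+\alpha$, $s_2=\frac12+\beta$ and $g_i=g_{H_i}$. Grouping vectors by the rational line they span gives
$$I=\zeta^*(\alpha)\zeta^*(\beta)\sum_{(Q,H_1,H_2,l_1,l_2)/\Gamma}\Omega(Q)\Phi(D/X)D^{(\alpha+\beta)/2}k_1^{-s_1}k_2^{-s_2}.\tag{4}$$
Here $v_i$ generates $H_i\cap l_i$ and $k_i=Q(v_i)/m_i$. All stabilizers are trivial, because $\Gamma_\infty$ is torsion-free. There are at most $X^2$ pairs $(H_1,H_2)$. With $N=4m_1m_2k_1k_2$, the hypothesis gives
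$$r\sqrt N/X\le2X^{-\delta/2}(k_1k_2/X)^{1/2}.\tag{5}$$

**Step 2: the terms $l_1=l_2$.** Move the line to $\mathbb Qe_1$ and take $0\le b<2a$. Then $k_i=g_i^2a/m_i$ and $\sqrt N=2g_1g_2a$. By (3), $\Omega$ has period $rg_1g_2$ in $c$.

Apply (1) to the sum over $c$, with $A=2\sigma-6$. By (5), the total error is, up to a power of $|\alpha\beta|$,
$$\ll X^{O(1)-\delta\sigma}\sum_{H_1,H_2}\sum_{a\ge1}a(k_1k_2)^{-7/2}.$$
This is negligible, since $k_1k_2\ge a^2/X$.

The integral over $c$ is $W(\frac{\alpha+\beta}2)/4a$. By $\Gamma_\infty$-invariance, $\mathbb E_c[\omega t_{m_1}t_{m_2}]$ has period $2a$ in $b$. The main term is therefore exactly $R(\alpha,\beta)$.

**Step 3: the terms $l_1\ne l_2$.** The group $\Gamma$ acts freely on the tuples $\mathbf t=(H_1,H_2,l_1,l_2)$. Choose representatives and let $Q$ run freely. Pairs of lines whose primitive vectors have determinant $\pm y_0$ form $\varphi(y_0)$ orbits, and $y_0$ divides $y=|\det(v_1,v_2)|$. So at most $X^2y$ orbits $\mathbf t$ have a given $y$.

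Apply Lemma 2 with $A=2\sigma-6$. For given $k_1,k_2$, only $O(X^2N)$ orbits contribute. By (5), the errors total $X^{O(1)-\delta\sigma}\sum(k_1k_2)^{-2}$, up to a power of $|\alpha\beta|$. This is negligible.

The main term of $\mathbf t$ is $\sum\rho(k_1,k_2)k_1^{-s_1}k_2^{-s_2}U(k_1k_2)$, where
$$U(k)=\int\Phi(D/X)D^{(\alpha+\beta)/2}\,dx,\qquad D=(4m_1m_2k-x^2)/y^2.$$
Let $B(s)=\int_{\mathbb R}(1+x^2)^{-s}dx=\sqrt\pi\,\Gamma(s-\frac12)/\Gamma(s)$. Changing variables from $k$ to $D$ gives, for $\Re s>\frac12$,
$$\tilde U(s):=\int_0^\infty U(k)k^{-s}dk=(4m_1m_2)^{s-1}y^{3-2s}B(s)\,W\big(\tfrac{\alpha+\beta+1}2-s\big).$$
By Mellin inversion, the main term equals
$$\frac1{2\pi i}\int_{(1)}\tilde U(s)\sum_{k_1,k_2\ge1}\frac{\rho(k_1,k_2)}{k_1^{1+s_1-s}k_2^{1+s_2-s}}\,ds.$$

Move the contour to $\Re s=\sigma'=\sigma+\sigma/\delta$. Since $\rho$ has period $ry$, (2) bounds the series there by $r(ry)^{2\sigma'-2\sigma-1}$ times a polynomial factor. As $W$ decays rapidly, the new integral is
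$$\ll y^{2-2\sigma}X^{\sigma+3/2}(r^2m_1m_2/X)^{\sigma'}|\alpha\beta|^{C'}.$$
Its sum over $\mathbf t$ is negligible. We have crossed poles at $s=s_1$ and $s=s_2$.

**Step 4: the residues.** Let $\bar\rho(k_2)=\mathbb E_{k_1}\rho$. The pole at $s_1$ contributes
$$\tilde U(s_1)\sum_{k_2\ge1}\bar\rho(k_2)k_2^{-1+\alpha-\beta}.\tag{6}$$
For fixed $X$ and $\alpha$, this is $O(y^{3-2\sigma})$ locally uniformly in $\Re\beta\ge\sigma$, $\beta\ne\alpha$. By continuity, we may evaluate its sum over $\mathbf t$ assuming $\Re\beta>\sigma$. Everything then converges absolutely, and (6) equals
$$\sum_{k_2}k_2^{-s_2}\iint\Phi(D/X)D^{(\alpha+\beta)/2}k_1^{-s_1}\,\bar\rho(k_2)\,dk_1\,dx.$$

Choose representatives with $v_2=g_2e_1$ and $v_1=(j,w)$, $w>0$. Fixing $k_2$ now means fixing $a$. The measure $\bar\rho(k_2)\,dk_1\,dx$ is the mean density of $\Omega$ on this plane, so it equals $(\mathbb E_{b,c}\Omega)\,db\,dc$. Since $4aQ(v_1)=(2aj+bw)^2+Dw^2$, expression (6) becomes
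$$B(s_1)W\big(\tfrac{\beta-\alpha}2\big)\,m_1^{s_1}w^{-2s_1}\sum_{a\ge1}(4a)^{s_1-1}\Big(\frac{m_2}{g_2^2a}\Big)^{s_2}\mathbb E_{b,c}\Omega.$$

We sum this over $(H_1,H_2,v_1)$ modulo $\Gamma_\infty$. Absorbing the factor $\zeta(2s_1)$ from (4) lets $v_1$ run over all vectors of $H_1$ with $w>0$.

The subgroup of index $m_1m_2$ in $\Gamma_\infty$ fixes every $H_1$ and $H_2$. For each $w$ divisible by $m_1/g_1$, it has $m_1m_2w/g_1$ orbits on the vectors $(j,w)\in H_1$. So we may sum over all pairs $(H_1,H_2)$ and all such $w$, with weight $w/g_1$. Now
$$m_1^{s_1}\sum_{(m_1/g_1)\mid w}\frac{w^{1-2s_1}}{g_1}=\Big(\frac{m_1}{g_1^2}\Big)^{1/2-\alpha}\zeta(2\alpha),$$
and the functional equation of $\zeta$ gives
$$\gamma(\alpha)4^{s_1-1}B(s_1)\zeta(2\alpha)=2^{\alpha-1}\pi^{-\alpha}\Gamma(\alpha)\zeta(2\alpha)=\tfrac12\zeta^*(-\alpha).$$
Thus these residues contribute exactly $R(-\alpha,\beta)$ to (4). By symmetry, those at $s_2$ contribute $R(\alpha,-\beta)$.

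**Step 5: the fourth term.** In (3), take $w_i$ with second coordinate $m_i/g_i$. This shows that $\mathbb E_{b,c}\Omega$ has period $P=rm_1m_2/(g_1g_2)$ in $a$. By (2), each pair $(H_1,H_2)$ contributes to $R(-\alpha,-\beta)$ at most a power of $|\alpha\beta|$ times
$$X^{O(1)-\sigma}\Big(\frac{g_1^2g_2^2}{m_1m_2}\Big)^\sigma P^{2\sigma}=X^{O(1)}\Big(\frac{r^2m_1m_2}X\Big)^\sigma.$$
So $R(-\alpha,-\beta)$ is negligible, and (a) follows.

**Step 6: part (b).** As in Step 1, we may take $\Re\alpha=\sigma$. By (1) in $c$, with period $rm$ and $A$ large, the vectors on $\mathbb Qe_1$ give $R_1(\alpha)$ plus a negligible error. All other vectors have $Q(v)\ge X/4$, so they contribute $\ll X^{O(1)}(m/\sqrt X)^\sigma$. The same negligible bound holds for $R_1(-\alpha)$. ∎

## 4. Proof of Theorem 1

### 4.1 A sum of squares

Let $\nu_p(Q)$ be the number of zeros of $Q$ in $\mathbb P^1(\mathbb F_p)$. For squarefree $d$, put $\chi_Q(d)=\prod_{p\mid d}(\nu_p(Q)-1)$. Then $|\chi_Q(d)|\le d$, and $\chi_Q(d)=\chi_D(d)$ when $Q$ is primitive.

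Fix a real $f\in C_c^\infty(-1,1)$ and define
$$F(Q,\alpha)=\sum_{m,d}\frac{\mu(m)\mu^2(md)\chi_Q(d)}{\sqrt m\,d}\,f\Big(\frac{\log md^2}{\mathcal L}\Big)T_m(Q,\alpha),$$
$$V(D)=\sum_{[Q]:\,4ac-b^2=D}\big(1_{[Q]\text{ principal}}-F(Q,0)\big)^2.$$
Thus $V(D)\ge0$ for every discriminant.

Let $D$ be fundamental, and let $Q_{\mathfrak a}$ be the form $N(v)/N\mathfrak a$ on an ideal $\mathfrak a$. The lattices $H\mid Q_{\mathfrak a}$ of index $m$ are exactly the ideals $\mathfrak{am}$ with $N\mathfrak m=m$. Indeed, these ideals qualify, and both sets have $\prod_{p\mid m}(1+\chi_D(p))$ elements. Hence
$$\sum_{[\mathfrak a]}\bar\psi(\mathfrak a)T_m(Q_{\mathfrak a},0)=L(\tfrac12,\psi)\sum_{N\mathfrak m=m}\psi(\mathfrak m).$$
So the Fourier transform of $F(\cdot,0)$ on the class group is $L(\frac12,\psi)M(\psi)$, for a Dirichlet polynomial $M$. By Parseval,
$$V(D)=\frac1{h(D)}\sum_\psi|1-L(\tfrac12,\psi)M(\psi)|^2\ge\frac{\#\{\psi:L(\frac12,\psi)=0\}}{h(D)}.\tag{7}$$

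We shall prove that
$$\sum_D\xi(D)\Phi(D/X)V(D)=\mathcal N\Big((1-f(0)+f'(0))^2+\frac13\int_0^1f''^2\Big)+o(X).\tag{8}$$
The left side is $\mathcal N-2S_1(0)+S_2(0,0)+O(1)$, where
$$S_1(\alpha)=\sum_{Q\text{ principal}}\xi(D)\Phi(D/X)F(Q,\alpha),\qquad S_2(\alpha,\beta)=\sum_{[Q]}\xi(D)\Phi(D/X)F(Q,\alpha)F(Q,\beta).$$

Write $\alpha=u/\mathcal L$ and $\beta=v/\mathcal L$. By holomorphy, $S_2(0,0)$ is the mean of $S_2$ over the torus $|u|=1$, $|v|=2$.

Apply Proposition 3(a) with $\omega=\xi(D)\chi_Q(d_1)\chi_Q(d_2)$ and $r=qd_1d_2$. Its hypothesis holds for some $\delta=\delta(f)>0$, because $r^2m_1m_2=q^2(m_1d_1^2)(m_2d_2^2)$. Let $\mathcal R$ be the sum of the terms $R(\alpha,\beta)$ against the coefficients of $F$. The torus is invariant under sign changes, so $S_2(0,0)$ is four times the mean of $\mathcal R$, up to $o(1)$.

### 4.2 The Euler product

Write $f(t)=\int\tilde f(\tau)e^{-(3+i\tau)t}d\tau$ with $\tilde f$ Schwartz. Put $w_j=3+i\tau_j$ and $z_j=w_j/\mathcal L$.

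The function $t_m$ is multiplicative in $m$. With $\epsilon_p=1_{p\mid a}$,
$$t_p=\epsilon_p\,p^{1/2+\alpha}+(\nu_p-\epsilon_p)p^{-1/2-\alpha}.$$
The sum over $m,d$ therefore has local factor
$$M_p(\alpha,z)=1-\epsilon_p\,p^{\alpha-z}-(\nu_p-\epsilon_p)p^{-1-\alpha-z}+(\nu_p-1)p^{-1-2z}.$$
In particular,
$$M_p(0,0)=(1-\epsilon_p)(1-1/p).\tag{9}$$

Factor $\xi=\prod_p\xi_p$ by the Chinese remainder theorem. For a $p$-adic unit $t$, the map $[a,b,c]\mapsto[ta,b,t^{-1}c]$ preserves $D$, $\nu_p$ and $\epsilon_p$. So the local means over $b,c$ depend only on the valuation of $a$. Define
$$\langle G\rangle_p=(1-p^{-1-\alpha-\beta})\sum_{k\ge0}p^{-k(1+\alpha+\beta)}\,\mathbb E_{b,c}G([p^k,b,c]).$$
For each $(m_1,d_1,m_2,d_2)$, the series over $a$ is $\zeta(1+\alpha+\beta)$ times a finite product of such brackets. Summing gives
$$\mathcal R=\tfrac12W\big(\tfrac{\alpha+\beta}2\big)\zeta^*(\alpha)\zeta^*(\beta)\zeta(1+\alpha+\beta)\iint\tilde f(\tau_1)\tilde f(\tau_2)\prod_pE_p\,d\tau_1d\tau_2,$$
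where $E_p=\langle\xi_pM_p(\alpha,z_1)M_p(\beta,z_2)\rangle_p$. Convergence is checked next.

For $p\nmid q$, the bracket gives weight $p^{-1-\alpha-\beta}$ to the case $p\mid a$. We have $\mathbb E_{b,c}\nu_p=1$ when $p\nmid a$, and $\mathbb E_{b,c}\nu_p^2\ll1$ always. Consequently
$$E_p=1+p^{-1-z_1-z_2}-\sum_{j=1}^2\big(p^{-1-\alpha-z_j}+p^{-1-\beta-z_j}\big)+O(p^{-3/2})$$
whenever all four shifts have real part in $[-\frac1{20},\frac1{20}]$. On our contours, every non-constant term in the expansion of $E_p$ is $O(p^{-1-1/\mathcal L})$, which justifies the interchanges above. We obtain
$$\prod_pE_p=\frac{\zeta(1+z_1+z_2)\,\mathcal A(\alpha,\beta,z_1,z_2)}{\prod_j\zeta(1+\alpha+z_j)\zeta(1+\beta+z_j)},$$
with $\mathcal A$ holomorphic and bounded in that region. By (9), at zero shifts $E_p=(1-1/p)^3\,\mathbb E_{b,c}\xi_p(4c-b^2)$. Hence $\mathcal A(0,0,0,0)=\kappa$.

For $\Re w\ge1$ we have $\zeta(1+w/\mathcal L)\ll\mathcal L$ and $1/\zeta(1+w/\mathcal L)\ll|w|^2/\mathcal L$. For the second bound, use the pole when $|w|/\mathcal L$ is small and the Dirichlet series otherwise. Dominated convergence now gives, uniformly on the torus,
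$$\mathcal R=\frac{\mathcal Ne^{u+v}}{4uv(u+v)}\iint\tilde f(\tau_1)\tilde f(\tau_2)\frac{\prod_j(u+w_j)(v+w_j)}{w_1+w_2}\,d\tau_1d\tau_2+o(X).$$

### 4.3 Evaluation

Put $s=u+v$. Since $(w_1+w_2)^{-1}=\int_0^\infty e^{-(w_1+w_2)t}dt$, the double integral is $\int_0^1(f''-sf'+uvf)^2$. Integration by parts turns this into
$$\int_0^1 f''^2+sf'(0)^2+(u^2+v^2)\int_0^1 f'^2-2uvf(0)f'(0)+suvf(0)^2+(uv)^2\int_0^1 f^2.$$
Multiply by $e^s/(uvs)$ and average over the torus. Only the homogeneous part of degree zero survives, namely
$$\frac{s^2}{uv}\Big(\frac16\int_0^1f''^2+\frac12f'(0)^2\Big)+\frac{u^2+v^2}{uv}\int_0^1f'^2-2f(0)f'(0)+f(0)^2.$$
The functions $u/v$ and $v/u$ have mean zero. Therefore
$$S_2(0,0)=\mathcal N\Big((f(0)-f'(0))^2+\frac13\int_0^1f''^2\Big)+o(X).$$

For $S_1$, use Proposition 3(b) with $r=qd$. Here $a=1$, and $\mathbb E_{b,c}M_p(\alpha,z)=1-p^{-1-\alpha-z}$. Using (9) at the primes dividing $q$, the summed main term $R_1(\alpha)$ is
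$$\mathcal N\,\frac{e^u}{2u}\big(uf(0)-f'(0)\big)+o(X).$$
Taking twice its mean over $|u|=1$ gives $S_1(0)=\mathcal N(f(0)-f'(0))+o(X)$. This proves (8).

Finally, $f(0)-f'(0)=\int_0^1(1+t)f''(t)\,dt$, and $f''$ can be any prescribed real element of $C_c^\infty(0,1)$ on that interval. Let $f''$ tend to $\frac38(1+t)$ in $L^2(0,1)$. The bracket in (8) tends to
$$\Big(1-\frac78\Big)^2+\frac7{64}=\frac18.$$
Given $\varepsilon>0$, fix $f$ for which the bracket is less than $\frac18+\varepsilon$. Apply Lemma 1 to $e_X(D)=\min(1,V(D))-\frac18-\varepsilon$. By (7), the upper limit of the proportion of vanishing central values is at most $\frac18+\varepsilon$. ∎

## 5. Proof of Theorem 2

Assume GRH and $\operatorname{supp}\hat\phi\subset[-2+\delta,2-\delta]$, with $0<\delta<1$.

### 5.1 The explicit formula

For any discriminant $X<D\le2X$, let $Z_\phi(D)$ be the mean of $\sum\phi(\gamma_\psi\log X/2\pi)$ over the characters $\psi$ of $\mathrm{Pic}(\mathcal O_D)$. We use the associated primitive $L$-functions. Their conductors are at most $D$, with equality when $D$ is fundamental. Put
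$$G(t)=\frac{\hat\phi(\log t/\log X)}{\sqrt t\,\log X}.$$
Averaging the explicit formula gives
$$Z_\phi(D)=c_D\hat\phi(0)+\frac2{h(D)}\int_0^\infty G-2\sum_n\Lambda(n)a_D(n)G(n)+o(1).$$
Here $|a_D(n)|\le2$ and $c_D=O(1)$, with $c_D=1+o(1)$ for fundamental $D$. The integral comes from the pole of the trivial character.

Let $r_D(p)$ count the solutions of $Q(j,y)=p$ with $y>0$, where $Q$ is the principal form. Orthogonality gives $a_D(p)=r_D(p)$ for $p\nmid D$. Set
$$P_\phi(D)=\sum_pr_D(p)G(p)\log p-\frac1{h(D)}\int_0^\infty G.$$
Primes dividing $D$ contribute $o(1)$, as do cubes and higher powers. Prime squares contribute $O(1)$. Hence $Z_\phi=-2P_\phi+O(1)$.

We claim that $P_\phi(D)=O(1)$. Convolve $\sup_{|t-x|\le1}|\phi(t)|$ with a non-negative even Schwartz function whose Fourier transform is supported in $(-\frac12,\frac12)$. After scaling, this gives a Schwartz function $\phi_0\ge|\phi|$ with Fourier support in that interval. Since $r_D(p)=0$ for $p<D/4$ and $h(D)\gg X^{1/2-\varepsilon}$, we have $P_{\phi_0}=o(1)$. By GRH, $|Z_\phi|\le Z_{\phi_0}=O(1)$, which proves the claim.

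Now let $D$ be fundamental and $p\nmid D$. Then $a_D(p^2)=1-\chi_D(p)$, unless $p$ splits as $\mathfrak p\bar{\mathfrak p}$ with $\mathfrak p^2$ principal. In that case $p\ge\sqrt D/2$, and $\mathfrak p$ lies in one of $O(X^\varepsilon)$ classes. Each class contains $O(t/\sqrt D+\sqrt t)$ ideals of norm at most $t$, so these primes contribute $O(X^{-1/4+\varepsilon})$.

GRH also gives $\sum_{p\le t}\chi_D(p)(\log p)/p\ll\log\log X$. By the prime number theorem,
$$Z_\phi(D)=\hat\phi(0)-\tfrac12\phi(0)-2P_\phi(D)+o(1).$$
By Lemma 1, applied with both signs, the density statement will follow from
$$\sum_D\xi(D)\Phi(D/X)P_\phi(D)=-\frac{\mathcal N}2\int_1^\infty\hat\phi+o(X).\tag{10}$$

### 5.2 The prime sum

Use $\Gamma_\infty$ to reduce $j$ modulo $y$, so that $b$ runs over all integers. Apply Lemma 2 with $H_i=\mathbb Z^2$, $\omega=\xi(D)$, $v_1=(j,y)$, $v_2=e_1$ and $(k_1,k_2)=(p,1)$. For $p\le X^{2-\delta}$ this gives
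$$\sum_D\xi(D)\Phi(D/X)r_D(p)=\sum_{y\ge1}\varrho_y(p)K_p(y)+O(X^{-10}).$$
Here $\varrho_y(n)=y^2\sum^*_{j\bmod y}\rho_{j,y}(n,1)$ is non-negative and has period $qy$, and
$$K_t(y)=\frac1{y^2}\int\Phi\Big(\frac{4t-x^2}{Xy^2}\Big)dx=\int_{Dy^2<4t}\frac{\Phi(D/X)\,dD}{\sqrt{4t-Dy^2}}.$$
These expressions show that $K_t(y)=Xt^{-1/2}K(y\sqrt{X/t})$ for a fixed even $K\in C_c^\infty(-2,2)$. Moreover $K_t(0)=W(0)/(2\sqrt t)$ and $\int_{\mathbb R}K_t=\pi W(-\frac12)$.

The map $(b,c)\mapsto(k_1,x)$ has determinant $\pm y^3$. So the mean of $\varrho_y$ over reduced classes modulo $qy$ is, with $Q=[1,b,c]$,
$$\kappa_y=\frac{qy}{\varphi(qy)}\mathbb E_{j,b,c}\big[\xi(D)1_{(Q(j,y),qy)=1}\big]=\frac q{\varphi(q)}\mathbb E_{j,b,c}\big[\xi(D)1_{(Q(j,y),q)=1}\big].$$
The last expression defines an even function of $y\in\mathbb Z$ of period $q$, with $\kappa_0=\kappa$. A random vector $v$ has $p\nmid Q(v)$ with probability $(1-1/p)(1-\chi_Q(p)/p)$. Hence the mean of $\kappa_y$ is
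$$\bar\kappa=\mathbb E_{b,c}\Big[\xi(D)\prod_{p\mid q}\Big(1-\frac{\chi_Q(p)}p\Big)\Big].$$

The function $t\mapsto G(t)K_t(y)$ is supported in $Xy^2/4\le t\le X^{2-\delta}$ and has derivative $O(X/t^2)$. Under GRH, the prime number theorem in each reduced class modulo $qy$ has error $O(\sqrt t\log^2X)$. Since $\sum^*_{n\bmod qy}\varrho_y(n)\ll y$, partial summation costs $O(\sqrt X\log^2X)$ for each $y\ll X^{(1-\delta)/2}$. The prime part of (10) is therefore
$$\int_0^\infty G(t)\sum_{y\ge1}\kappa_yK_t(y)\,dt+o(X).$$
The range $t\le X$ contributes $O(X/\log X)$. For $t\ge X$, evenness and (1) with $A=2$ give
$$\sum_{y\ge1}\kappa_yK_t(y)=\frac\pi2\bar\kappa\,W(-\tfrac12)-\frac{\mathcal N}{2\sqrt t}+O(X^{3/2}/t).\tag{11}$$
The middle term, which removes $y=0$, is Wang's constant $-\frac12$. It integrates to the main term of (10). The error integrates to $O(X/\log X)$.

### 5.3 The pole

Under GRH, $\sum_{n\le t}\mu(n)\chi_D(n)\ll t^{1/2}(tD)^\varepsilon$. Hence
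$$\frac1{h(D)}=\frac\pi{\sqrt D}\sum_{n\le X^{1-\delta/2}}\frac{\mu(n)\chi_D(n)}n+O(X^{-1+\delta/4+\varepsilon}).$$
Write $D=4c-b^2$ and apply (1) in $c$, with period $qn$. Since $\mathbb E_{b,c}\chi_Q(p)=0$, only the terms $n\mid q$ survive. Thus
$$\sum_D\frac{\xi(D)\Phi(D/X)}{h(D)}=\frac\pi2\bar\kappa\,W(-\tfrac12)+O(X^{\delta/4+\varepsilon}).$$
We have $\int_0^\infty|G|\ll X^{1-\delta/2}$ and $\int_0^X|G|\ll\sqrt X/\log X$. So the pole cancels the first term of (11) up to $o(X)$. This proves (10).

Finally, all root numbers are $+1$, so central zeros have even order. For $\phi\ge0$ with $\phi(0)=1$, the upper limit of the vanishing proportion is thus at most $\frac12\big(\hat\phi(0)-\frac12\int_{-1}^1\hat\phi\big)$. By [ILS, Appendix A], the infimum of the bracket for support in $(-2,2)$ is $(\cot\frac14-3)/8$. This gives the stated proportion. ∎

## References

[B] V. Blomer, *Non-vanishing of class group L-functions at the central point*, Ann. Inst. Fourier 54 (2004).

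[DFI] W. Duke, J. Friedlander, H. Iwaniec, *Class group L-functions*, Duke Math. J. 79 (1995).

[FI] É. Fouvry, H. Iwaniec, *Low-lying zeros of dihedral L-functions*, Duke Math. J. 116 (2003).

[ILS] H. Iwaniec, W. Luo, P. Sarnak, *Low lying zeros of families of L-functions*, Publ. Math. IHÉS 91 (2000).

[S] K. Soundararajan, *Nonvanishing of quadratic Dirichlet L-functions at s = 1/2*, Ann. of Math. 152 (2000).

[W] Z. Wang, *Murmurations of Hecke L-functions of imaginary quadratic fields*, arXiv:2503.17967.
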